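\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbf C}
\newcommand{\db}{\overline\partial}
\newcommand{\ov}{\overline}
\newcommand{\var}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\U}{\mathcal U}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}

\title[A dyadic proof of H\"older estimates for homotopy operators]
{A dyadic proof of the H\"older estimates for homotopy operators on
strictly pseudoconvex domains with $C^2$ boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

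\begin{document}

\begin{abstract}
We give a short proof of Gong's theorem that a bounded strictly
pseudoconvex domain with $C^2$ boundary in $\cc^n$ has $\db$ homotopy
operators mapping $\Lambda_r$ to $\Lambda_{r+1/2}$ for $r>1$, and $C^1$ to
$C^{3/2}$. We cut the kernel into pieces on which the Henkin--Ram\'irez
function has a fixed size. Each piece is estimated by an integral over a
cylinder, and the bounds obtained are those of a Littlewood--Paley
decomposition.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of a theorem of
Gong~\cite{Go19} on the boundary regularity of the $\db$ equation. The
theorem concerns linear operators $H_q$ on a domain $D\subset\cc^n$ such that
\begin{equation}\label{hf}
\var=\db H_q\var+H_{q+1}\db\var,\qquad 1\le q\le n,
\end{equation}
for all $(0,q)$-forms $\var$ with $\var,\db\var\in C^1(\ov D)$.

\begin{thm}[Gong]\label{main}
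Let $D\subset\cc^n$ be a bounded strictly pseudoconvex domain with $C^2$
boundary. The operators $H_q$ in \eqref{Hq} below satisfy \eqref{hf}. If
$1\le r<\infty$ and $r+1/2$ is not an integer, then
\[
|H_q\var|_{C^{r+1/2}(\ov D)}\le C_r(D)\,|\var|_{C^r(\ov D)},
\qquad 1\le q\le n .
\]
\end{thm}

We also prove the detailed form of this result, \cite[Theorem~5.2]{Go19}.
It comprises the estimate $\Lambda_r\to\Lambda_{r+1/2}$ in Lipschitz
(H\"older--Zygmund) spaces for every $r>1$, estimates for a holomorphic
projection $H_0$, and the stability of the constants under $C^2$
perturbations of $D$. See Theorems~\ref{est} and~\ref{full}.

Integral formulas on strictly pseudoconvex domains rest on the support
function $\Phi$ of Henkin~\cite{He69} and Ram\'irez~\cite{Ra69}. The
$C^{1/2}$ estimate is due to Henkin--Romanov~\cite{RH71} and
Range--Siu~\cite{RS73}. For $\db$-closed forms and smoother boundaries,
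Siu~\cite{Si74} and Lieb--Range~\cite{LR80} obtained $C^{k+1/2}$ estimates.
Lieb and Range used an extension operator $E$, and Peters~\cite{Pe91}
introduced the commutator $[\db,E]=\db E-E\db$. Gong reached $C^2$
boundaries by regularizing $\Phi$ and integrating by parts repeatedly. He
then treated three cases of $r$, by the Hardy--Littlewood lemma, a dyadic
decomposition, and interpolation. Shi and Yao~\cite{SY21} showed that the
integrations by parts are unnecessary. They bound the commutator by a power
of the boundary distance, estimate weighted integrals of derivatives of the
kernel in boundary coordinates, and apply a Hardy--Littlewood lemma for
Zygmund spaces. With Rychkov's extension operator they cover all $r>0$, as
well as Sobolev spaces. For $C^{1,1}$ boundaries see
Gong--Lanzani~\cite{GL21} and Yao~\cite{Ya24}; the latter treats all real
$r$. We do not pursue these extensions.

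The operator that we estimate is Gong's:
\begin{equation}\label{Hq}
H_q\var=\int_{\U}\Om^0\wedge E\var
+\int_{\U\setminus D}\Om^{01}\wedge[\db,E]\var,\qquad q\ge1 .
\end{equation}
Here $\U$ is a neighborhood of $\ov D$, $E$ is Stein's extension operator,
and $\Om^0,\Om^{01}$ are the Bochner--Martinelli and Leray--Koppelman
kernels. The difficulty is in the second integral, whose kernel is a sum of
terms of size $|\zeta-z|^{1-2\ell}|\Phi|^{\ell-n}$ with $1\le\ell<n$.

Our method is to measure everything by $|\Phi|$. Cut the kernel smoothly to
the set where $|\Phi(z,\zeta)|\approx t$. There the commutator is
$O(t^{r-1})$, because $\dist(\zeta,D)\le C|\Phi|$, and each $z$-derivative
costs at most $t^{-1}$. The set lies in a straight cylinder with radii $Ct$
and $C\sqrt t$, over which $|\zeta-z|^{1-2\ell}$ has integral
$O(t^{n-\ell+3/2})$. So the $j$-th derivatives of this piece of the integral
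are bounded, up to the boundary, by a multiple of
\[
t^{r-1}\cdot t^{\ell-n}\cdot t^{-j}\cdot t^{n-\ell+3/2}=t^{r+1/2-j}.
\]
A dyadic sum of such pieces belongs to $\Lambda_{r+1/2}$. This one
computation replaces the boundary coordinates, the weighted integral
estimates and the Hardy--Littlewood lemma used in \cite{Go19,SY21}. It
applies to all $r\ge1$ at once, and to $H_0$. No regularization, integration
by parts, interpolation or Schauder estimate enters the estimates.

The idea of differentiating the kernel directly against a pointwise bound
for the commutator is taken from \cite{SY21}. Recognizing $\Lambda_r$
functions by dyadic sums is a method of Greiner--Stein~\cite{GS77} and
McNeal--Stein~\cite{MS94}. Gong applies it for half-integer $r$, with
cut-offs in two boundary coordinates \cite[Proposition~4.4]{Go19}. Dyadic
families of nonisotropic polydiscs are also standard in kernel estimates on
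convex domains of finite type \cite{DFF99,Ya22}. What we add is the cut-off
in the value of $\Phi$, which absorbs the distance weight and leaves only
the integral over a cylinder.

Section~\ref{s2} derives the homotopy formula. Section~\ref{s3} contains
three short lemmas on Lipschitz spaces, and Section~\ref{s4} the main
estimate. In Section~\ref{s5} we recall the classical construction of
$\Phi$, in order to follow its constants, and finish the proof. The results
quoted without proof are classical and are stated where they are used. None
of them is a boundary estimate for $\db$.

\section{The homotopy formula for an admissible Leray map}\label{s2}

In Sections~\ref{s2}--\ref{s4}, $D\subset\cc^n$ is a bounded Lipschitz
domain and $\U$ is a bounded open neighborhood of $\ov D$. We write
$d(z)=\dist(z,\partial D)$, $w=\zeta-z$, and $v\cdot w=\sum v_iw_i$. The
symbol $\nabla$ is the real gradient. For an integer $j\ge0$, $\|u\|_j$ is
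the $W^{j,\infty}$ norm of $u$ on $D$ or on $\cc^n$, according to where $u$
is defined.

\begin{defn}\label{adm}
A $C^1$ map $W\colon\U\times\cc^n\to\cc^n$ is an \emph{admissible Leray
map} with constant $M$ if $W(z,\zeta)$ is holomorphic in $z$,
$|W|+|\nabla_\zeta W|\le M$, and $\Phi(z,\zeta):=W(z,\zeta)\cdot w$
satisfies
\begin{equation}\label{Phi}
d(z)+d(\zeta)+|w|^2\le M|\Phi(z,\zeta)|,\qquad z\in D,\quad
\zeta\in\U\setminus D .
\end{equation}
\end{defn}

Fix such a map. Until Section~\ref{s5}, constants $C$ depend only on $n$,
$M$, $\diam\U$, $\dist(D,\partial\U)$, the Lipschitz character of $D$, and
the orders of smoothness involved. Since $W$ and $\nabla_\zeta W$ are
holomorphic in $z$, Cauchy's inequalities give
\begin{equation}\label{cauchy}
|\nabla_z^jW|+|\nabla_z^j\nabla_\zeta W|+|\nabla_z^j\Phi|\le C_j
\quad\text{on } D\times\U,\qquad j\ge0 .
\end{equation}

By Stein's theorem \cite[Chapter~VI, Theorem~5]{St70}, there is a linear
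operator $E$ from $L^\infty(D)$ to $L^\infty(\cc^n)$ such that
\begin{equation}\label{stein}
Eu=u\ \text{ in } D,\qquad \|Eu\|_j\le C_j\|u\|_j,\quad j=0,1,2,\dots .
\end{equation}
After multiplying by a cut-off function, we may assume that every $Eu$ is
supported in a fixed compact subset of $\U$. We apply $E$ to forms
coefficientwise. Note that $[\db,E]\var=0$ in $D$.

Put $g^0=\ov w\cdot d\zeta$ and $g^1=W\cdot d\zeta$, and let $\db$ act in
both $z$ and $\zeta$. The kernels are
\begin{gather}
\Om^0=\frac{g^0\wedge(\db g^0)^{n-1}}{(2\pi i)^n|w|^{2n}},\qquad
\Om^1=\frac{g^1\wedge(\db g^1)^{n-1}}{(2\pi i)^n\Phi^{n}},\label{k1}\\
\Om^{01}=\sum_{\ell=1}^{n-1}
\frac{g^0\wedge g^1\wedge(\db g^0)^{\ell-1}\wedge(\db g^1)^{n-\ell-1}}
{(2\pi i)^n|w|^{2\ell}\,\Phi^{n-\ell}} .\label{k2}
\end{gather}
For a compactly supported $(0,q)$-form $f(\zeta)$, set
\[
Bf=\int\Om^0\wedge f,\qquad Lf=\int\Om^1\wedge f,\qquad
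Kf=\int\Om^{01}\wedge f .
\]
Only the part of top degree in $\zeta$ is integrated, and the factors
$d\ov z_i$ are moved to the right. We consider $Lf$ and $Kf$ in $D$, for $f$
supported in $\U\setminus D$. The operators $B$ and $K$ lower the degree by
one and by two. As $W$ is holomorphic in $z$, the form $\Om^1$ contains no
$d\ov z_i$. Hence $Lf=0$ unless $q=1$, and then $Lf$ is a holomorphic
function. We define
\[
H_q=BE+K[\db,E]\quad(q\ge1),\qquad H_0=L[\db,E],
\]
in agreement with \eqref{Hq}.

We use two classical identities \cite[\S11.1]{CS01}. The
Bochner--Martinelli--Koppelman formula states that $f=\db Bf+B\db f$ for
smooth $f$ with compact support; by mollification it holds for Lipschitz $f$
with compact support. Koppelman's lemma states that
$\db\Om^{01}=\Om^0-\Om^1$ wherever $W$ is smooth and $\Phi\ne0$.

\begin{prop}\label{homotopy}
Let $\var$ be a $(0,q)$-form with $\var,\db\var\in C^1(\ov D)$. Then
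\eqref{hf} holds in $D$ if $q\ge1$, and $\var=H_0\var+H_1\db\var$ in $D$ if
$q=0$.
\end{prop}

\begin{proof}
Let $f=[\db,E]\var$. In the sense of distributions,
$\db f=-\db E\db\var=-[\db,E]\db\var$. By \eqref{stein}, both $f$ and
$\db f$ are bounded, with compact support in $\U\setminus D$. We claim that
\begin{equation}\label{BK}
Bf=\db Kf-K\db f+Lf\quad\text{in } D .
\end{equation}
Fix an open set $D'\Subset D$. By \eqref{Phi}, $\Phi\neq0$ on
$\ov{D'}\times Z$ for some compact neighborhood $Z$ of $\supp f$. If $f$ and
$W$ are smooth, Stokes' theorem and Koppelman's lemma give, in $D'$,
\[
\db Kf=\int\db(\Om^{01}\wedge f)=Bf-Lf+K\db f .
\]
In general, mollify $f$ and $W$ in $\zeta$. The kernels involve only $W$ and
$\nabla_\zeta W$, so they converge uniformly on $D'\times Z$, while the
mollifications of $f$ and $\db f$ converge in $L^1$. This proves \eqref{BK}
in the sense of distributions.

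Since $\db E\var=E\db\var+f$, we obtain in $D$
\[
\var=\db BE\var+BE\db\var+Bf
=\db(BE\var+Kf)+\bigl(BE\db\var+K[\db,E]\db\var\bigr)+Lf .
\]
If $q\geq 1$, then $Lf=0$. If $q=0$, then $BE\var=Kf=0$ and $Lf=H_0\var$.
\end{proof}

\section{Dyadic sums in Lipschitz spaces and the commutator}\label{s3}

Let $r>0$, let $m>r$ be an integer, and put $\Delta_hu=u(\cdot+h)-u$. The
space $\Lambda_r(\cc^n)$ consists of the continuous functions with
\[
|u|_{\Lambda_r}:=\|u\|_0+\sup_{h\ne0}|h|^{-r}\|\Delta_h^mu\|_0<\infty,
\]
and $\Lambda_r(\ov D)$ is the space of their restrictions, with the quotient
norm. We use two standard facts; see \cite[\S\S2.5.7, 2.5.12]{Tr83} and
\cite[Chapters~V--VI]{St70}.
\begin{itemize}
\item[(A)] All integers $m>r$ give equivalent norms. Every
$u\in\Lambda_r(\cc^n)$ is the sum of its Littlewood--Paley pieces
$u_k\in C^\infty(\cc^n)$, $k\ge0$, and
$\|u_k\|_j\le C_j2^{k(j-r)}|u|_{\Lambda_r}$ for all $j\ge0$. By restriction,
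each $u\in\Lambda_r(\ov D)$ has such a decomposition in $D$.
\item[(B)] $C^r(\ov D)$ embeds in $\Lambda_r(\ov D)$. If $r$ is not an
integer, the two spaces coincide and their norms are equivalent.
\end{itemize}
Splitting the sum where $2^k\tau=1$ gives
\begin{equation}\label{geom}
\sum_{k\ge0}2^{-ks}\min(1,2^k\tau)^m\le C\tau^s,
\qquad \tau\geq0,\quad 0<s<m .
\end{equation}

\begin{lemma}\label{sum}
Let $0<s<m$, with $m$ an integer. Suppose that $u=\sum_{k\ge0}u_k$ in $D$
and $\|u_k\|_j\le 2^{k(j-s)}$ for $j=0,m$. Then
$|u|_{\Lambda_s(\ov D)}\le|Eu|_{\Lambda_s(\cc^n)}\le C$. In particular,
by \textup{(A)}, $E\colon\Lambda_s(\ov D)\to\Lambda_s(\cc^n)$ is bounded.
\end{lemma}

\begin{proof}
By \eqref{stein}, $Eu=\sum Eu_k$ converges uniformly, $\|Eu\|_0\le C$, and
\[
\|\Delta_h^mEu_k\|_0\le C\min(\|u_k\|_0,|h|^m\|u_k\|_m)
\le C2^{-ks}\min(1,2^k|h|)^m .
\]
Now apply \eqref{geom}.
\end{proof}

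To treat all $r\ge1$ together, we write
$|\var|^*_r=|\var|_{\Lambda_r(\ov D)}$ for $r>1$, and
$|\var|_1^*=|\var|_{C^1(\ov D)}$.

\begin{lemma}\label{comm}
For $r\ge1$, we have
$|[\db,E]\var(\zeta)|\le C|\var|_r^*\,d(\zeta)^{r-1}$ for almost every
$\zeta\notin D$.
\end{lemma}

\begin{proof}
For $r=1$ this follows from \eqref{stein}. Let $r>1$ and $|\var|^*_r=1$.
Write $\var=\sum\var_k$ as in (A). The series converges in $\|\cdot\|_1$, so
$[\db,E]\var=\sum f_k$ with $f_k=[\db,E]\var_k$. By \eqref{stein},
$\|f_k\|_j\le C_j2^{k(j+1-r)}$ for all $j$. Thus $f_k$ is smooth, and it
vanishes in $D$. Fix an integer $m>r$. The bound for $j=0$, and Taylor's
formula of order $m$ at a point of $\partial D$ nearest to $\zeta$, give
\[
|f_k(\zeta)|\le C2^{-k(r-1)}\min(1,2^kd(\zeta))^m .
\]
Apply \eqref{geom} with $s=r-1$.
\end{proof}

\begin{lemma}\label{BM}
For $r>0$, we have
$|BE\var|_{\Lambda_{r+1/2}(\ov D)}\le C|\var|_{\Lambda_r(\ov D)}$.
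\end{lemma}

\begin{proof}
In $D$, the coefficients of $BE\var$ are linear combinations of convolutions
$b*u$. Here $u$ is a coefficient of $E\var$, and $b(w)$ is
$\ov w_i|w|^{-2n}$ times a function in $C_0^\infty(\cc^n)$ equal to $1$ for
$|w|\le\diam\U$. We have $b\in L^1$ and
$\|\Delta_hb\|_{L^1}\le C|h|^{1/2}$. Indeed, for $|h|\le1$ the ball
$|w|\le2|h|$ contributes at most $C|h|$, and outside it
$|\Delta_hb|\le C|h||w|^{-2n}\le C|h|^{1/2}|w|^{1/2-2n}$, which we integrate
over a bounded set. For an integer $m>r$ it follows that
\[
\|\Delta_h^{m+1}(b*u)\|_0=\|\Delta_hb*\Delta_h^mu\|_0
\le C|h|^{r+1/2}|u|_{\Lambda_r}.
\]
Finally, $|u|_{\Lambda_r}\le C|\var|_{\Lambda_r(\ov D)}$ by
Lemma~\ref{sum}.
\end{proof}

\section{Dyadic estimates for the homotopy operators}\label{s4}

We begin with the only kernel integral that has to be computed.

\begin{lemma}\label{cyl}
Let $z\in D$, $t>0$, and
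$S=\{\zeta\in\U\setminus D\colon|\Phi(z,\zeta)|\le2t\}$. If $a=0$ or
$0<a<2n-2$, then
\[
\int_S|\zeta-z|^{-a}\,dV(\zeta)\le Ct^{n+1-a/2}.
\]
\end{lemma}

\begin{proof}
Let $z_*\in\partial D$ be a point nearest to $z$, and set $v=W(z,z_*)$. By
\eqref{Phi}, $d(z)\le M|\Phi(z,z_*)|\le M|v|\,d(z)$, so $|v|\ge1/M$. Let
$\zeta\in S$. Then $|w|^2\le2Mt$ by \eqref{Phi}. Also
$|\zeta-z_*|\le|w|+d(z)\le2|w|$, because $\zeta\notin D$. Hence
\[
|v\cdot w|\le|\Phi(z,\zeta)|+|W(z,\zeta)-v|\,|w|\le2t+2M|w|^2\le Ct .
\]
Choose unitary coordinates $w=(w_1,w')$ with $w_1=v\cdot w/|v|$. Then $S$
lies in the cylinder $\{|w_1|\le Ct,\ |w'|\le C\sqrt t\}$. The integral is
therefore at most
\[
Ct^2\int_{|w'|\le C\sqrt t}|w'|^{-a}\,dV(w')=C't^{2+(2n-2-a)/2}.\qedhere
\]
\end{proof}

By \eqref{k1} and \eqref{k2}, the coefficients of $K[\db,E]\var$ and of
$H_0\var$ are finite sums of integrals
\begin{equation}\label{u}
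u(z)=\int_{\U\setminus D}f(\zeta)\,
\frac{A(z,\zeta)N(w)}{\Phi(z,\zeta)^p}\,dV(\zeta),\qquad z\in D .
\end{equation}
Here $f$ is a coefficient of $[\db,E]\var$, and $A$ is one of finitely many
polynomials in $W$ and $\nabla_\zeta W$. The function $N$ is smooth for
$w\ne0$ and homogeneous of degree $-a$, with
\[
\begin{array}{lllll}
\text{for }K:& N=\ov w_i|w|^{-2\ell},& a=2\ell-1,& p=n-\ell,&1\le\ell<n;\\[2pt]
\text{for }H_0:& N=1,& a=0,& p=n.&
\end{array}
\]
Lemma~\ref{cyl} applies to these values of $a$. The number
$\gamma:=n-p-a/2$ equals $1/2$ for $K$ and $0$ for $H_0$.

\begin{prop}\label{key}
Let $r\ge1$, and let $u$ be given by \eqref{u}, where
$|f(\zeta)|\le d(\zeta)^{r-1}$. Then $u=\sum_{k\ge0}u_k$, where
$u_k\in C^\infty(D)$ vanishes on $\{z\in D\colon d(z)>C2^{-k}\}$ and
\[
\|u_k\|_j\le C_j2^{k(j-r-\gamma)},\qquad j=0,1,2,\dots .
\]
\end{prop}

\begin{proof}
Take $\theta\in C_0^\infty(\cc)$ with $\theta(\tau)=1$ for $|\tau|\le1$ and
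$\theta(\tau)=0$ for $|\tau|\ge2$. The function
$\chi(\tau)=\theta(\tau)-\theta(2\tau)$ is supported in $1/2\le|\tau|\le2$,
and $\sum_{k\ge0}\chi(2^k\tau)=1$ for $0<|\tau|\le1$. In \eqref{u} we have
$0<|\Phi|\le t_0:=M\diam\U$. Hence $u=\sum u_k$, where, with $t=2^{-k}t_0$
and $\chi_p(\tau)=\tau^{-p}\chi(\tau)\in C_0^\infty(\cc)$,
\[
u_k(z)=t^{-p}\int_{\U\setminus D}f(\zeta)\,A(z,\zeta)\,N(w)\,
\chi_p\bigl(\Phi(z,\zeta)/t\bigr)\,dV(\zeta).
\]
The integrand and its $z$-derivatives vanish unless $t/2\le|\Phi|\le2t$.
There, \eqref{Phi} and $|\Phi|\le M|w|$ give
\[
d(z)\le2Mt,\qquad d(\zeta)\le2Mt,\qquad |w|\ge t/(2M).
\]
The first inequality shows that $u_k(z)=0$ for $d(z)>2Mt$. The second gives
$|f|\le Ct^{r-1}$, since $r\ge1$. The third gives
$|\nabla_z^jN|\le C|w|^{-a-j}\le Ct^{-j}|w|^{-a}$. By \eqref{cauchy} and
$t\le t_0$, the $j$-th $z$-derivatives of $A$ and of $\chi_p(\Phi/t)$ are
bounded by $Ct^{-j}$. The product rule and Lemma~\ref{cyl} now yield
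\[
|\nabla^ju_k(z)|\le Ct^{-p}\,t^{r-1}\,t^{-j}\int_S|w|^{-a}\,dV
\le Ct^{r+n-p-a/2-j}=Ct^{r+\gamma-j}.\qedhere
\]
\end{proof}

\begin{thm}\label{est}
Let $D$ be a bounded Lipschitz domain with an admissible Leray map. Then for
$1\le r<\infty$,
\begin{align}
|H_q\var|_{\Lambda_{r+1/2}(\ov D)}&\le C|\var|^*_r,\qquad 1\le q\le n,
\label{e1}\\
|H_0\var|_{\Lambda_{r}(\ov D)}&\le C|\var|^*_r,\label{e2}\\
|\nabla^2H_0\var(z)|&\le C\,d(z)^{-1}|\var|_{C^1(\ov D)},\qquad z\in D .
\label{e3}
\end{align}
\end{thm}

\begin{proof}
By Lemma~\ref{comm}, Proposition~\ref{key} applies to $K[\db,E]\var$ and
$H_0\var$, after division by $C|\var|_r^*$. Lemma~\ref{sum} with
$s=r+\gamma$ gives \eqref{e2}, and it gives \eqref{e1} for the term
$K[\db,E]\var$. The term $BE\var$ is covered by Lemma~\ref{BM} and (B). For
\eqref{e3}, take $r=1$, $\gamma=0$ and $j=2$ in Proposition~\ref{key}. Then
\[
|\nabla^2u(z)|\le C\sum_{k\ge0,\ 2^k\le C/d(z)}2^k\le C'/d(z).\qedhere
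\]
\end{proof}

\section{Henkin--Ram\'irez functions and the main theorem}\label{s5}

It remains to supply an admissible Leray map. The classical one will do;
see \cite{He69,Ra69,Ov71} and \cite[\S\S2.4--2.5]{HL84}. We repeat its
construction only to check that the constants are uniform.

Let $D_0$ be a bounded strictly pseudoconvex domain with $C^2$ boundary.
Take a bounded open set $O\supset\ov{D_0}$ and a real function
$\rho_0\in C^2(\ov O)$ that is negative in $D_0$, positive in
$\ov O\setminus\ov{D_0}$, and has nonzero gradient on $\partial D_0$.

\begin{prop}\label{HR}
There are $\eta>0$, $M$, and a neighborhood $\U$ of $\ov{D_0}$ with the
following property. If $\rho$ is real and $|\rho-\rho_0|_{C^2(\ov O)}<\eta$,
then $D=\{z\in O\colon\rho<0\}$ satisfies $\dist(D,\cc^n\setminus\U)\ge1/M$
and has an admissible Leray map on $\U\times\cc^n$ with constant $M$.
\end{prop}

\begin{proof}
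All constants below are independent of $\rho$, once $\eta$ is small.
Replacing $\rho_0,\rho$ by $e^{\lambda\rho_0}-1$, $e^{\lambda\rho}-1$ with a
large fixed $\lambda$, we may assume that $\rho_0$ is strictly
plurisubharmonic near $\partial D_0$. Fix smooth functions $a_{ij}$ that are
uniformly close to $\partial^2\rho_0/\partial\zeta_i\partial\zeta_j$ near
$\partial D_0$, and put
\[
F(z,\zeta)=2\sum\frac{\partial\rho}{\partial\zeta_i}(\zeta)\,w_i
-\sum a_{ij}(\zeta)\,w_iw_j .
\]
By Taylor's formula there are $c,\epsilon>0$ such that
\begin{equation}\label{levi}
\RE F\ge\rho(\zeta)-\rho(z)+c|w|^2
\qquad\text{if }\dist(\zeta,\partial D_0)\le\epsilon,\quad|w|\le\epsilon .
\end{equation}
Choose $0<\delta\le c\epsilon^2/54$ so small that the sets
$G_i=\{\rho_0<i\delta\}$, $i=1,2,3$, are strictly pseudoconvex and
relatively compact in $O$, and that $V=\{|\rho_0|<\delta\}$ lies within
distance $\epsilon$ of $\partial D_0$. Let $\eta<\delta/4$. For $z\in G_3$
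and $\zeta\in V$, \eqref{levi} gives $\RE F\ge\delta$ on the shell
$\epsilon/3\le|w|\le\epsilon$.

We use two classical results on these fixed sets, with sup norms throughout.
First, there is a bounded linear operator $T$ from bounded smooth
$\db$-closed $(0,1)$-forms on $G_3$ to bounded smooth functions on $G_2$,
with $\db Tg=g$; see \cite[Theorem~2.3.5]{HL84}. Second, by Hefer's theorem
\cite[\S2.5]{HL84}, there are bounded linear operators
$T_i\colon H^\infty(G_2)\to H^\infty(G_1\times G_1)$ with
$h(z)-h(\zeta)=\sum T_ih(z,\zeta)\,w_i$.

Take $\psi\in C_0^\infty(\{|w|<\epsilon\})$ with $\psi=1$ for
$|w|\le\epsilon/2$. For $\zeta\in V$, let $g=\db_z(\psi(w)\log F)$ on the
shell and $g=0$ elsewhere. This is a smooth $\db$-closed form in $z\in G_3$.
Put $v(\cdot,\zeta)=Tg(\cdot,\zeta)$ and
\[
\Phi=Fe^{-v}\quad\text{for }|w|<\epsilon/2,\qquad
\Phi=e^{\psi\log F-v}\quad\text{for }|w|>\epsilon/3,
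\]
where $\psi\log F=0$ for $|w|\ge\epsilon$. The two definitions agree,
$\Phi$ is holomorphic in $z\in G_2$, and $\Phi(\zeta,\zeta)=0$. Hence
$W_i(z,\zeta)=T_i[\Phi(\cdot,\zeta)](z,\zeta)$ satisfies $W\cdot w=\Phi$ on
$G_1\times V$. As functions of $\zeta$ with values in the sup-normed spaces
above, $g$, $v$ and $\Phi$ are of class $C^1$ with uniform bounds. By
Cauchy's inequalities, $W$ is of class $C^1$, and $W$, $\nabla_\zeta W$ are
uniformly bounded for $\zeta$ in any fixed compact subset of $V$.

Let $\U=\{\rho_0<\delta/2\}$. Since $D\subset\{\rho_0<\delta/4\}$, the
distance from $D$ to $\cc^n\setminus\U$ is bounded below. Multiply $W$ by a
fixed function in $C_0^\infty(V)$ of the variable $\zeta$, equal to $1$ on
$\{|\rho_0|\le\delta/2\}\supset\U\setminus D$, and extend it by zero. Let
$z\in D$ and $\zeta\in\U\setminus D$. If $|w|\ge\epsilon/2$, then
$|\Phi|\ge1/C$. If $|w|<\epsilon/2$, then \eqref{levi} gives
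\[
C|\Phi|\ge|F|\ge|\rho(\zeta)|+|\rho(z)|+c|w|^2 .
\]
Since $\nabla\rho_0\ne0$ on $\partial D_0$, we have
$\dist(\cdot,\partial D)\le C|\rho|$ in $\U$. Thus \eqref{Phi} holds in both
cases.
\end{proof}

Any $C^2$ defining function that is strictly plurisubharmonic near the
boundary may be used in this construction. The regularized defining function
of \cite{Go19} yields the operators of that paper, so they are among those
covered by Theorem~\ref{est}.

\begin{thm}\label{full}
Let $D\subset\cc^n$ be a bounded strictly pseudoconvex domain with $C^2$
boundary, and define $H_0,\dots,H_n$ by the map in Proposition~\ref{HR}.
Then the homotopy formulas of Proposition~\ref{homotopy} and the estimates
\eqref{e1}--\eqref{e3} hold. In particular, for $q\ge1$ the operator $H_q$
is bounded from $\Lambda_r(\ov D)$ to $\Lambda_{r+1/2}(\ov D)$ for $r>1$,
and from $C^1(\ov D)$ to $C^{3/2}(\ov D)$. There is a $C^2$ neighborhood of
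the defining function of $D$ on which, for each $r$, the constants are
uniformly bounded.
\end{thm}

\begin{proof}
Combine Propositions~\ref{homotopy} and~\ref{HR} with Theorem~\ref{est}, and
use $\Lambda_{3/2}=C^{3/2}$. The constants depend on the domain only through
$M$, $\diam\U$, $\dist(D,\partial\U)$ and the Lipschitz character. By
Proposition~\ref{HR} and the implicit function theorem, these are uniformly
controlled under small $C^2$ perturbations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Formula \eqref{hf} is part of Theorem~\ref{full}. If $r\ge1$ and $r+1/2$ is
not an integer, then (B) and \eqref{e1} give
\[
|H_q\var|_{C^{r+1/2}(\ov D)}\le C|H_q\var|_{\Lambda_{r+1/2}(\ov D)}
\le C'|\var|^*_r\le C''|\var|_{C^r(\ov D)} .\qedhere
\]
\end{proof}

\end{document}
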